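\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Stochastic homogenization at subpolynomial cost]{Beyond the Monte Carlo Barrier in Stochastic Homogenization: Effective Coefficients and Ensemble Averages at Subpolynomial Cost}
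\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cost of computing the effective behavior of linear elliptic equations with random coefficients. Methods that sample the medium need about $\delta^{-2}$ operations to determine the homogenized matrix with accuracy $\delta$. We prove that this barrier disappears when the law of the medium is known. For the random checkerboard, and more generally for pixelated coefficient fields that are local functions of independent random variables, we give a deterministic algorithm that needs only $\exp(C|\log\delta|^{1-1/(4d+2)})$ bit operations, which is fewer than any power of $1/\delta$. The result holds in every dimension $d\geq2$, at every ellipticity contrast, and without symmetry. The same bound, with $\delta$ replaced by $\eps\delta$, holds for the mean and the higher moments of macroscopic averages of the solution at a given correlation length $\eps$. The proof evaluates the $n$-point correlation integrals of the Neumann series in time subexponential in $n$, by a recursion over scales for the moments of multipole response coefficients.
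\end{abstract}

\maketitle

\section{Introduction}

This paper is about the cost of computing the large-scale behavior of the equation
\begin{align}\label{Eq}
-\nabla\cdot\big(a(\cdot/\eps)\nabla u_\eps\big)=\nabla\cdot f\qquad\text{in }\R^d,
\end{align}
where $a$ is a random coefficient field with correlation length of order one. Resolving the microstructure in a macroscopic region takes $\eps^{-d}$ unknowns. Homogenization offers constant-coefficient equations instead, and Bella, Fehrman, Fischer, and Otto \cite{BFFO} showed that in weak norms little accuracy is lost. For $d=3$, regular data, and ensembles with a logarithmic Sobolev inequality, they prove
\begin{align}\label{BFFOEstimate}
\|u_\eps-u_\ho-\eps u_\ho^1\|_{H^{-1}(\{|x|\leq1\})}\leq\mathcal{C}(a)\,\eps^{3/2}.
\end{align}
Here $u_\ho$ and $u^1_\ho$ solve equations governed by the homogenized matrix $a_\ho$. The error is of the order $\eps^{d/2}$ of the random fluctuations of $u_\eps$.

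To make use of \eqref{BFFOEstimate}, one has to know $a_\ho$ with accuracy $\delta=\eps^{d/2}$. In general there is no formula for $a_\ho$, and it is estimated from samples of the medium. By the central limit theorem this requires about
\begin{align*}
\delta^{-2}=\eps^{-d}
\end{align*}
cells. Finding the effective equation is therefore as expensive as solving \eqref{Eq}.

Our goal is to show that the exponent $2$ is a property of sampling and not of the homogenization problem. For a large class of media with known law, we compute $a_\ho$ deterministically with accuracy $\delta$ in
\begin{align}\label{Cost}
\exp\Big(C|\log\delta|^{1-\frac{1}{4d+2}}\Big)=\delta^{-o(1)}
\end{align}
bit operations. Thus the error decays faster than any power of the work invested. The algorithm also applies to \eqref{Eq} at fixed $\eps$. It yields the mean, the variance, and any fixed moment of $\int g\cdot\nabla u_\eps$ up to an error $\eps^{K}$, with $K$ arbitrary, at cost $\eps^{-o(1)}$.

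Let us compare this with earlier work. Optimal error estimates for sample-based approximations of $a_\ho$ go back to Gloria and Otto \cite{GO11} and to Gloria, Neukamm, and Otto \cite{GNO}; see \cite{AK,AKM,GO15} for the continuum theory and \cite{CJOX} for the bias of such approximations. The closest result to ours is due to Mourrat \cite{Mourrat}. For the random conductance model he gave an algorithm of cost essentially $\delta^{-2}$, and he proved that no algorithm which learns the medium from samples can do with $o(\delta^{-2})$ queries. His method was carried over to the continuum in \cite{HMS}. In simulations, however, the law of the medium is usually prescribed, and then this lower bound does not apply. Variance reduction methods \cite{BLL,LLM} exploit knowledge of the law, and Fischer \cite{Fischer} analyzed the selection of representative volumes for this purpose. These methods improve the prefactor. Outside exactly solvable and perturbative cases, we are not aware of an earlier algorithm with a provably better exponent, or of a deterministic one whose cost is polynomial in $1/\delta$.

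The statistics of $u_\eps$ have so far been approached through asymptotics in $\eps$. We refer to \cite{DGO} for the fluctuations and to \cite{Bourgain,KL,Duerinckx,DLP} for the ensemble average. Those results express the statistics, up to a given order, through constants that still have to be computed. Our result makes no expansion in $\eps$, and it can in turn be used to compute the coefficients of such expansions.

Our starting point is the classical series for $a_\ho$ in terms of correlation functions, see \cite{Brown,Milton}. It converges geometrically, so that $n\sim|\log\delta|$ terms suffice. Its $n$-th term is an integral over $n$ points in $\R^d$, and the task is to evaluate it in time $e^{o(n)}$. We borrow three ideas for this. Separated regions interact through Taylor expansions, as in the fast multipole method of Greengard and Rokhlin \cite{GR}. Space is cut where few points lie, as in the geometric algorithms of Hochbaum and Maass \cite{HM} and Arora \cite{Arora}, and in Zbarsky's subexponential enumeration of self-avoiding walks \cite{Zbarsky}. Sums over orderings are replaced by polynomials in commuting variables, as in Barvinok's algorithm for permanents of low rank \cite{Barvinok}. What we add is a recursion for the \emph{moments} of the multipole response of a random region. It handles a long-range kernel on all scales, it has subexponentially many states, and it does not amplify truncation errors.

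\section{Basic Concepts: Pixel Media and Neumann Series}\label{SecBasic}

Throughout, $d\geq2$. A statement about computation needs a medium with a finite description, and we work with the following class.

\begin{definition}\label{DefMedium}
Let $(\omega_y)_{y\in\Z^d}$ be independent and identically distributed \emph{letters}, drawn with rational probabilities from a finite alphabet $\mathcal A$. Fix an integer $R\geq0$. For $x\in y+[0,1)^d$, the \emph{pattern} at $x$ is $(\omega_{y+y'})_{|y'|_\infty\leq R}$. A \emph{pixel medium} is a coefficient field $a$ whose value $a(x)\in\mathbb{Q}^{d\times d}$ is a fixed function of the pattern at $x$, and which satisfies
\begin{align*}
a(x)v\cdot v\geq\lambda|v|^2,\qquad|a(x)v|\leq|v|\qquad\text{for all }x,v\in\R^d
\end{align*}
with some rational $\lambda\in(0,1]$.
\end{definition}

The case $R=0$ is the random checkerboard. Larger $R$ allows for overlapping pixelated inclusions or thresholded moving averages.

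Let $\mathcal H$ be the Hilbert space of $\Z^d$-stationary random vector fields with the norm $\|v\|_{\mathcal H}^2=\E\int_{[0,1)^d}|v|^2$. The translations $v\mapsto v(\cdot+x)$, $x\in\R^d$, form a strongly continuous unitary group on $\mathcal H$. By the spectral theorem, bounded Fourier multipliers therefore act on $\mathcal H$ as they do on $L^2(\R^d)$. Let $\Gamma$ be the multiplier with symbol $\xi\otimes\xi/|\xi|^2$, set to zero at $\xi=0$. On $L^2(\R^d)$ it is the orthogonal projection onto gradient fields. On $\mathcal H$ it is the orthogonal projection onto the closure of the gradients of stationary fields. As usual (see \cite[Chapter 7]{JKO}), the homogenized matrix is defined by
\begin{align*}
a_\ho e=\E\int_{[0,1)^d}a(e+\nabla\phi),
\end{align*}
where $\nabla\phi\in\Gamma\mathcal H$ solves the corrector equation $\Gamma\big(a(e+\nabla\phi)\big)=0$.

Set $b:=\lambda a-\mathrm{Id}$. Expanding the square gives $|bv|^2\leq(1-\lambda^2)|v|^2$, so $|b|\leq q$ for some $q\in(0,1)$. The corrector equation reads $\nabla\phi=-\Gamma b(e+\nabla\phi)$, and hence
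\begin{align}\label{SeriesA}
\lambda a_\ho e=e+\sum_{k=0}^\infty\E\int_{[0,1)^d}(-b\Gamma)^k\,be.
\end{align}
In the same way, with $f^\eps:=f(\eps\,\cdot)$ and $g^\eps:=g(\eps\,\cdot)$, the finite-energy solution of \eqref{Eq} satisfies
\begin{align}\label{SeriesU}
\int g\cdot\nabla u_\eps=-\lambda\eps^d\sum_{k=0}^\infty\big\langle g^\eps,\Gamma(-b\Gamma)^kf^\eps\big\rangle,
\end{align}
where $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\R^d)$. In both series the $k$-th term is $O(q^k)$.

We use the following conventions. A dyadic cube is a set $Q=2^j(y+[0,1)^d)$ with $j\in\Z$ and $y\in\Z^d$. Its side is $\ell(Q)$, its center is $x_Q$, and distances between cubes are measured in the maximum norm. A kernel and its convolution operator are denoted by the same letter. We write $[z^m]G$ for the coefficient of $z^m$ in a formal power series $G$. Constants $C$ may depend on $d$, on the medium, and on the fixed data in the statements, but not on $\eps$, $\delta$, or the parameters $n,j,k$ below. Cost is measured in bit operations, that is, in steps of a deterministic Turing machine.

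\section{Main Results}

Our first result concerns the homogenized matrix. We abbreviate
\begin{align*}
\theta:=1-\frac1{4d+2}.
\end{align*}

\begin{theorem}\label{ThmA}
For every pixel medium there are a constant $C$ and a deterministic algorithm which, given $\delta\in(0,\frac12]$, returns a rational matrix $a_\delta$ with
\begin{align*}
|a_\delta-a_\ho|\leq\delta
\end{align*}
after at most $\exp(C|\log\delta|^\theta)$ bit operations.
\end{theorem}

The second result concerns the heterogeneous equation itself. We call a vector field \emph{piecewise polynomial} if it is a finite sum of terms $1_Uw$, where $U$ is a dyadic cube and $w$ is a polynomial vector field with rational coefficients. In both theorems $\delta$ and $\eps$ are given as powers of two.

\begin{theorem}\label{ThmB}
Let $a$ be a pixel medium, let $p\geq1$, and let $f,g_1,\ldots,g_p$ be piecewise polynomial. There are a constant $C$ and a deterministic algorithm which, given $\eps,\delta\in(0,\frac12]$, computes the moment
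\begin{align}\label{Moment}
\E\bigg[\prod_{i=1}^p\int g_i\cdot\nabla u_\eps\bigg]
\end{align}
of the solution of \eqref{Eq} up to an error $\delta$, in at most $\exp(C|\log(\eps\delta)|^\theta)$ bit operations.
\end{theorem}

Since the cost is subpolynomial, any algebraic rate of convergence is enough to pass to limits.

\begin{corollary}\label{Cor}
Let $\mathcal M(\eps)$ be a fixed rational polynomial in moments of the form \eqref{Moment}, for instance a mean or a cumulant. Suppose that $\mathcal M(\eps)=\sum_{k=0}^{K}c_k\eps^k+O(\eps^{K+\alpha})$ for some $\alpha>0$. Then each $c_k$ can be computed with accuracy $\delta$ in $\exp(C|\log\delta|^\theta)$ bit operations.
\end{corollary}

This covers corrections such as $\int g\cdot\nabla u^1_\ho$ and limiting variances, whenever the corresponding expansion holds with an algebraic remainder.

The proofs apply to strongly elliptic systems, with $\Gamma$ acting on each component. At the end of Section~\ref{SecAlg} we show that they also cover checkerboards with uniformly distributed conductivities.

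The results have limits. They are statements about complexity: the constants are very large, and we do not claim that the algorithm is competitive at practical accuracies. We do not expect $\theta$ to be optimal. Media without a pixel structure, such as Poisson inclusions or the continuum Gaussian fields of \cite{BFFO}, are not covered.

\section{Strategy of the Proof}

We first replace $-\Gamma$ by an explicit analytic kernel. With $1/c_d$ the area of the unit sphere, let
\begin{align*}
\Gamma_s(x):=c_d\,\nabla\frac{x}{(|x|^2+s^2)^{d/2}},\qquad K_j:=\Gamma_{2^j}-\Gamma_{2^{-j}}\quad(j\geq1).
\end{align*}
From now on $n$ is a large integer, the number of terms kept in the series. We set
\begin{align*}
J:=\lceil C_1n\log n\rceil,\qquad h:=2^{-J},\qquad L_0:=2^{2J},\qquad B:=[-L_0/2,L_0/2)^d,
\end{align*}
with $C_1$ a large constant.

\begin{proposition}\label{PropCutoff}
We have
\begin{align}\label{KBounds}
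\int|K_j|\leq Cj,\qquad\int|x||K_j(x)|\,dx\leq C2^j.
\end{align}
Let either $X=\mathcal H$ and $v=be$ with $|e|=1$, or $X=L^2(\R^d)$ and $v=f^\eps$ with $f$ piecewise polynomial and $2^{-n}\leq\eps\leq1$. If $C_1$ is large enough, then for all $k\leq n$ (and, in the second case, all realizations)
\begin{align*}
\big\|K_J(bK_J)^kv+\Gamma(-b\Gamma)^kv\big\|_X\leq C2^{-J/8}.
\end{align*}
\end{proposition}

To treat both theorems at once, we build the supports of the data into the coefficient. Given dyadic cubes $U_1,\ldots,U_M\subset B$ of side at least $h$ (possibly $M=0$), define on $(\R^d)^{M+1}$
\begin{align*}
\bb(v,w_1,\ldots,w_M):=\Big(bv+\sum_i1_{U_i}w_i,\,1_{U_1}v,\ldots,1_{U_M}v\Big),\qquad\KK(v,w):=(K_Jv,0).
\end{align*}
All entries of the matrix $\bb(x)$ are bounded by one. With a formal variable $z$, let
\begin{align*}
T^B(z):=\sum_{k\geq0}z^{k+1}\,1_B\bb\,(\KK1_B\bb)^k.
\end{align*}
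The following proposition is the core of the paper.

\begin{proposition}\label{PropCore}
Fix $M$ and $p$. Let $\mathbf f,\mathbf g_1,\ldots,\mathbf g_p:\R^d\to(\R^d)^{M+1}$ be polynomials of bounded degree, whose coefficients are bounded rational numbers with $O(n)$ digits. Then the numbers
\begin{align}\label{Target}
[z^k]\,\E\prod_{i=1}^p\big\langle\mathbf g_i,T^B(z)\mathbf f\big\rangle,\qquad k\leq n,
\end{align}
can be computed with error at most $2^{-n}$ in $\exp\big(Cn^{\frac{4d}{4d+1}}\log^2n\big)$ bit operations.
\end{proposition}

The quantity \eqref{Target} is an integral over $p$ paths with $k$ points in total. We sort these paths by how many points they have in certain cubes. We then split the cubes into separated groups, which are independent and interact only through Taylor coefficients of $\KK$. Seen from one group, the paths are a collection of excursions, each with a monomial attached to both ends. The order of the excursions is irrelevant, so they form a multiset. This is what makes the number of states small. We now set up these objects.

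\begin{definition}\label{DefConf}
For a dyadic cube $Q$, let $Y(Q)\subset\Z^d$ be the set of sites whose letters occur in the pattern at some point of $Q$. We call $Q$ \emph{small} if $\ell(Q)\leq1$. A \emph{configuration} $P$ consists of
\begin{itemize}
\item a family of disjoint dyadic cubes $Q\subset B$,
\item integer multiplicities $m_Q\geq1$ with $1\leq|m|:=\sum_Qm_Q\leq n$,
\item an assignment $\eta$ of letters to the set $Z(P):=\bigcup_{Q\text{ small}}Y(Q)$.
\end{itemize}
We write $\E_\eta$ for the expectation with these letters frozen.

A \emph{label} is a triple $\sigma=(Q,\alpha,i)$ of a cube $Q=Q(\sigma)$ of $P$, a multi-index $\alpha\in\mathbb N_0^d$, and an index $1\leq i\leq(M+1)d$. It stands for the field
\begin{align*}
\psi_\sigma(x):=1_Q(x)\Big(\frac{x-x_Q}{\ell(Q)}\Big)^\alpha e_i.
\end{align*}
A \emph{link} is an ordered pair of labels, and its degree is $|\alpha|+|\alpha'|$. The degree $\deg S$ of a finite multiset $S$ of links is the sum of their degrees.
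\end{definition}

Fix a power of two $\kappa\geq40d+2R+1$. The next lemma provides the multipole expansion of $\KK$ together with a positive majorant.

\begin{lemma}\label{LemTaylor}
There is $C_0$ such that $\Theta(x):=C_0(|x|+h)^{-d}$ has the following properties. First, $\sum_{i,i'}|\KK_{ii'}|\leq\Theta$. Second, if $\kappa\max\{\ell(Q),\ell(Q')\}\leq\dist(Q,Q')+h$, then for $x\in Q$ and $x'\in Q'$
\begin{align}\label{Taylor}
\KK(x-x')=\sum_{\rho,\rho'}\mathsf k_{\rho\rho'}\,\psi_\rho(x)\otimes\psi_{\rho'}(x'),\qquad\sum_{\rho,\rho'}|\mathsf k_{\rho\rho'}|\leq\Theta(x-x'),
\end{align}
where $\rho$ and $\rho'$ run over the labels on $Q$ and $Q'$. Each $\mathsf k_{\rho\rho'}$ can be computed in time polynomial in its degree, in $J$, in the bit size of the cubes, and in the number of digits required.
\end{lemma}

For a configuration $P$, take one formal variable $z_Q$ per cube, and put
\begin{align*}
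\chi:=\sum_Qz_Q1_Q,\qquad T^P:=\sum_{k\geq0}\chi\bb\,(\KK\chi\bb)^k,\qquad\hat T^P:=\sum_{k\geq0}\chi\,(\Theta\chi)^k,
\end{align*}
as operators on $L^2(B)$. The numbers that the algorithm tabulates, and their majorants, are
\begin{align}\label{DefWV}
W(P,S):=[z^m]\,\E_\eta\prod_{(\sigma,\sigma')\in S}\langle\psi_\sigma,T^P\psi_{\sigma'}\rangle,\qquad
V(P,S):=[z^m]\prod_{(\sigma,\sigma')\in S}\langle1_{Q(\sigma)},\hat T^P1_{Q(\sigma')}\rangle.
\end{align}
Since $|\psi_\sigma|\leq2^{-|\alpha|}1_Q$, the bounds on the entries of $\bb$ and $\KK$ give
\begin{align}\label{Domination}
|W(P,S)|\leq2^{-\deg S}\,V(P,S).
\end{align}
Let $N:=\lceil C_2n\log n\rceil$, with $C_2$ to be chosen in Section~\ref{SecAlg}. We call $S$ \emph{admissible} if
\begin{itemize}
\item[(A1)] for each $Q$, at most $m_Q$ links have their first label on $Q$, and at most $m_Q$ links have their second label on $Q$;
\item[(A2)] $\deg S\leq N$.
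\end{itemize}
The series $\langle\psi_\sigma,T^P\psi_{\sigma'}\rangle$ is divisible by $z_{Q(\sigma)}$, and also by $z_{Q(\sigma')}$. Hence $W(P,S)=0$ if (A1) fails. If (A2) fails, $W(P,S)$ is negligible by \eqref{Domination}.

We only need configurations in which most points are located coarsely. Choose powers of two $r$ and $\nu$, and a number $n_*$, by
\begin{align*}
n^{\frac1{4d+1}}\leq r<2n^{\frac1{4d+1}},\qquad\kappa(n+1)\leq\nu<2\kappa(n+1),\qquad n_*:=64d\kappa\,n/r.
\end{align*}
We take $n$ so large that $r\geq32\kappa$.

\begin{definition}\label{DefProfile}
Let $L\in[h,L_0]$ be a power of two. A \emph{profile of level $L$} is a configuration, together with a cube of side $L$ called its \emph{frame}, such that
\begin{itemize}
\item[(P1)] the frame contains all cubes and has its vertices in $(L/r)\Z^d$;
\item[(P2)] all cubes satisfy $L/(r\nu)<\ell(Q)\leq L/r$;
\item[(P3)] for each $s<L/r$, the cubes of side $s$ have total multiplicity at most $n_*$.
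\end{itemize}
\end{definition}

Suppose that each cube of $P$ has been subdivided into dyadic subcubes. A \emph{refinement} $P'$ of $P$ arises by distributing each $m_Q$ among the subcubes of $Q$, discarding the subcubes of multiplicity zero, and extending $\eta$ from $Z(P)$ to $Z(P')\supset Z(P)$. We write $m'$ and $\eta'$ for its data, and $\pi(P')$ for the probability of the added letters.

\begin{lemma}\label{LemCut}
Let $P$ be a profile of level $L>h$. There is a subdivision of its cubes such that every refinement $P'$ splits into at most $3^d$ profiles $P_1,P_2,\ldots$ of level $L/2$, called its groups, with
\begin{align}\label{Separation}
\dist(Q,Q')\geq\kappa\max\{\ell(Q),\ell(Q')\}\qquad\text{for $Q$, $Q'$ in different groups.}
\end{align}
The subdivision and the groups can be found in time polynomial in $n$.
\end{lemma}

On the cubes of a refinement we split $\KK=\KK^\ins+\KK^\out$ and $\Theta=\Theta^\ins+\Theta^\out$. For $L>h$, the ``in'' part is the restriction to pairs of points in the same group. At the last level $L=h$ we do not refine: we take $P'=P$, $\pi(P')=1$, and we let the ``in'' part be zero. In both cases Lemma~\ref{LemTaylor} applies to all pairs of cubes in the ``out'' part. It defines a matrix $\mathsf k$ indexed by the labels of $P'$, which we set to zero on the other pairs. Define $T^\ins$, $\hat T^\ins$, $W^\ins(P',S')$, and $V^\ins(P',S')$ as above, with $\KK^\ins$ and $\Theta^\ins$ in place of $\KK$ and $\Theta$. Then \eqref{Domination} holds for them as well, and $W^\ins$ vanishes if (A1) fails.

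Let $\mathsf c$ be the matrix defined by $\psi_\sigma=\sum_\rho\mathsf c_{\sigma\rho}\psi_\rho$ on the cubes of $P'$, where $\sigma$ is a label of $P$ and $\rho$ runs over the labels of $P'$. Let $\mathsf t=(\mathsf t_{\rho\rho'})$ be a matrix of commuting indeterminates, one for each link of $P'$. We define coefficients $\Phi_{P'}(S,S')$ by
\begin{align}\label{DefPhi}
\prod_{(\sigma,\sigma')\in S}\ \sum_{l\geq0}\big(\mathsf c\,\mathsf t\,(\mathsf k\mathsf t)^l\,\mathsf c^T\big)_{\sigma\sigma'}=\sum_{S'}\Phi_{P'}(S,S')\prod_{(\rho,\rho')\in S'}\mathsf t_{\rho\rho'}.
\end{align}
Each coefficient is a finite sum.

\begin{proposition}\label{PropRecursion}
For every profile $P$ and every $S$,
\begin{align}
W(P,S)&=\sum_{P'}\pi(P')\sum_{S'}\Phi_{P'}(S,S')\,W^\ins(P',S'),\label{RecW}\\
V(P,S)&\geq\sum_{P'}\pi(P')\sum_{S'}|\Phi_{P'}(S,S')|\,V^\ins(P',S').\label{RecV}
\end{align}
Let $L>h$. If some link of $S'$ joins two groups, then $W^\ins(P',S')=V^\ins(P',S')=0$. Otherwise, with $S_i$ the part of $S'$ in $P_i$,
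\begin{align}\label{Factor}
W^\ins(P',S')=\prod_iW(P_i,S_i),\qquad V^\ins(P',S')=\prod_iV(P_i,S_i).
\end{align}
\end{proposition}

Inequality \eqref{RecV} has constant one. For this reason, errors measured relative to $V$ are not amplified as we pass through the $3J$ levels.

It remains to count the states. Given a profile of level $L$, translate it by the vector of $L\Z^d$ that moves the lower corner of its frame into $[0,L)^d$. Its \emph{key} is the list of the translated cubes. For each cube the key also records the multiplicity, which of the $U_i$ the original cube meets, and, if it is small, its pattern.

\begin{lemma}\label{LemCount}
Profiles with the same level and key have the same $W$ and $V$, their labels being identified by translation. Moreover, the following are all bounded by $\mathcal N:=\exp\big(Cn^{\frac{4d}{4d+1}}\log^2n\big)$:
\begin{itemize}
\item the number of keys at each level;
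\item the number of refinements of a profile;
\item the number of admissible multisets of a profile, or of one of its refinements.
\end{itemize}
The refinements and the admissible multisets can be listed in $\mathcal N^C$ operations.
\end{lemma}

\section{Proof of Theorem \ref{ThmA} and Theorem \ref{ThmB}: Reduction to correlation integrals}\label{SecRed}

For any given constant $C'$, we may choose $C_1$ so large that
\begin{align}\label{ChoiceJ}
(C'j)^{n+1}\leq2^{j/4}\qquad\text{for all }j\geq J.
\end{align}
We use this here and in the next section, with constants $C'$ that do not depend on $C_1$.

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $e$ and $e'$ be coordinate vectors. Keeping the terms $k<n$ in \eqref{SeriesA} causes an error $Cq^n$. By Proposition~\ref{PropCutoff}, replacing $-\Gamma$ by $K_J$ in these terms causes an error $Cn2^{-J/8}$. By stationarity, the $k$-th term tested with $e'$ then equals
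\begin{align*}
\frac1{|B|}\int_B\int_{(\R^d)^k}\E\big[e'\cdot b(x_0)K_J(x_0-x_1)b(x_1)\cdots K_J(x_{k-1}-x_k)b(x_k)e\big]\,dx_1\ldots dx_k\,dx_0.
\end{align*}
Fix the increments $y_i=x_{i-1}-x_i$. The proportion of starting points $x_0\in B$ for which the path leaves $B$ is at most $C\sum_i|y_i|/L_0$. By \eqref{KBounds} and \eqref{ChoiceJ}, restricting all points to $B$ thus changes the term by at most
\begin{align*}
Ck(CJ)^{k-1}2^J/L_0\leq C2^{-J/2}.
\end{align*}
The restricted term is $|B|^{-1}[z^{k+1}]\E\langle e',T^B(z)e\rangle$ with $M=0$, and Proposition~\ref{PropCore} computes it. The total error is at most $C(q^n+n2^{-J/8}+n2^{-n})$. It is below $\delta$ for $n=\lceil C|\log\delta|\rceil$. The bound on the cost follows from $\frac{4d}{4d+1}<\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $n=\lceil C|\log(\eps\delta)|\rceil$ with $C$ large. Denote by $F_{i,k}$ the $k$-th term on the right-hand side of \eqref{SeriesU} for $g=g_i$, including the prefactor, so that $|F_{i,k}|\leq Cq^k$. Up to an error $Cq^{n/2}$, the moment \eqref{Moment} is the sum of $\E\prod_iF_{i,k_i}$ over all $(k_i)$ with $\sum_i(k_i+2)\leq n$.

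By Proposition~\ref{PropCutoff}, replacing $-\Gamma$ by $K_J$ changes $F_{i,k}$ by at most $C2^{-J/8}$. The data $f^\eps$ and $g_i^\eps$ are supported in $\frac12B$. A path that starts there and leaves $B$ has length at least $L_0/4$. As in the previous proof, replacing $b$ by $1_Bb$ therefore causes a further error of at most $C2^{-J/2}$.

Now write $f^\eps=\sum_{l=1}^M1_{U_l}f^l$ and $g_i^\eps=\sum_{l=1}^M1_{U_l}g_i^l$, with dyadic cubes $U_l$ and polynomials $f^l,g^l_i$. Put $\mathbf f=(0,f^1,\ldots,f^M)$ and $\mathbf g_i=(0,g_i^1,\ldots,g_i^M)$. The definition of $\bb$ and $\KK$ gives
\begin{align*}
\langle\mathbf g_i,T^B(z)\mathbf f\rangle=\sum_{k\geq0}z^{k+2}\big\langle g_i^\eps,K_J(1_BbK_J)^kf^\eps\big\rangle.
\end{align*}
So up to an error $C(q^{n/2}+n^p2^{-J/8})$, the moment is $(\lambda\eps^d)^p$ times the sum of the numbers \eqref{Target}. Proposition~\ref{PropCore} concludes the proof.
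\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Use Theorem~\ref{ThmB} to compute $\mathcal M(2^{-i}\eps)$ for $i=0,\ldots,K$ with accuracy $\eps^{K+\alpha}$. The Vandermonde matrix $(2^{-ik})_{i,k}$ is invertible and independent of $\eps$. We thus obtain $c_k\eps^k$ up to $C\eps^{K+\alpha}$, and hence $c_k$ up to $C\eps^\alpha$. Take $\eps$ of order $(\delta/C)^{1/\alpha}$.
\end{proof}

\section{Proof of Proposition \ref{PropCutoff} and Lemma \ref{LemTaylor}: The regularized kernel}\label{SecKernel}

\begin{proof}[Proof of Proposition \ref{PropCutoff}]
\step{1} Properties of $K_j$.\\
The field $c_dx(|x|^2+s^2)^{-d/2}$ is a gradient. Its divergence is the probability density $\mu_s(x)=dc_ds^2(|x|^2+s^2)^{-d/2-1}$. Hence $\Gamma_s$ has the symbol $\hat\mu_1(s\xi)\,\xi\otimes\xi/|\xi|^2$. The kernel $D_s:=\Gamma_{2s}-\Gamma_s=s^{-d}D_1(\cdot/s)$ satisfies
\begin{align*}
|D_1(x)|+|\nabla D_1(x)|\leq C(1+|x|)^{-d-2},\qquad\int D_1=0,
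\end{align*}
because it is the gradient of a field that decays like $|x|^{-d-1}$. Since $K_j=\sum_{i=-j}^{j-1}D_{2^i}$, we get \eqref{KBounds}. The symbols of $K_j$ are uniformly bounded and converge pointwise to that of $-\Gamma$, also at $\xi=0$. Thus $K_j\to-\Gamma$ strongly on $X$.

Fix $j$ and let $v_i:=(bK_j)^iv$. Set $\Lambda:=1$ if $X=\mathcal H$, and $\Lambda:=\eps^{-d}$ otherwise. In the next two steps we show
\begin{align}\label{Increment}
\|D_sv_i\|_X\leq C\Lambda(Cj)^i\,2^{-j/2}\qquad\text{for }s=2^{-j-1}\text{ and }s=2^j.
\end{align}

\step{2} Small scales.\\
Let $[w]:=\sup_{y\neq0}|y|^{-1/2}\|w(\cdot+y)-w\|_X$. If $X=\mathcal H$, let $\|w\|_*$ be the essential supremum of $|w|$. Otherwise let $\|w\|_*^2:=\sum_{y\in\Z^d}\sup_{y+[0,1)^d}|w|^2$. In each unit cell, $b(\cdot+y)$ differs from $b$ on a set of measure at most $d|y|$. Therefore
\begin{align*}
[bw]\leq[w]+C\|w\|_*,\qquad\|bw\|_*\leq\|w\|_*,\qquad[K_jw]+\|K_jw\|_*\leq Cj\big([w]+\|w\|_*\big).
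\end{align*}
Since $[v]+\|v\|_*\leq C\Lambda$, we obtain $[v_i]\leq C\Lambda(Cj)^i$. As $D_s$ has mean zero,
\begin{align*}
\|D_sv_i\|_X\leq\int|D_s(y)|\,|y|^{1/2}\,dy\;[v_i]\leq Cs^{1/2}[v_i].
\end{align*}
This is \eqref{Increment} for $s=2^{-j-1}$.

\step{3} Large scales.\\
Let $s=2^j$. If $X=L^2(\R^d)$, then $\|D_sv_i\|_{L^2}\leq\|D_s\|_{L^2}\|v_i\|_{L^1}\leq Cs^{-d/2}\Lambda(Cj)^i$.

Let $X=\mathcal H$. The mean $\E v_i$ is periodic and bounded by $(Cj)^i$. Its spatial average is annihilated by $D_s$. Poincar\'e's inequality on each unit cell then gives
\begin{align*}
|D_s\E v_i|\leq C\|\nabla D_s\|_{L^1}(Cj)^i\leq Cs^{-1}(Cj)^i.
\end{align*}
For the fluctuations, write $(D_sv_i)(x)$ as an integral over paths $x_0,\ldots,x_i$. Changing the letter $\omega_y$ affects only the paths with some $x_l\in y+[-R,R+1)^d$. Let $\Delta_y$ be twice the integral of $|D_s(x-x_0)|\prod_l|K_j(x_{l-1}-x_l)|$ over these paths, so that the change is at most $\Delta_y$. Then
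\begin{align*}
\sup_y\Delta_y\leq C(i+1)\|D_s\|_{L^\infty}(Cj)^i,\qquad\sum_y\Delta_y\leq C(i+1)\|D_s\|_{L^1}(Cj)^i.
\end{align*}
By the Efron--Stein inequality, the variance of $(D_sv_i)(x)$ is at most $\sum_y\Delta_y^2\leq Cs^{-d}(Cj)^{2i}$. This proves \eqref{Increment}.

\step{4} Conclusion.\\
Since $K_{j+1}-K_j=D_{2^j}+D_{2^{-j-1}}$, we have
\begin{align*}
K_{j+1}(bK_{j+1})^kv-K_j(bK_j)^kv=\sum_{i=0}^k(K_{j+1}b)^{k-i}\big(D_{2^j}+D_{2^{-j-1}}\big)v_i.
\end{align*}
By \eqref{KBounds}, \eqref{Increment}, and \eqref{ChoiceJ}, the norm of this is at most $\Lambda(Cj)^{k+1}2^{-j/2}\leq\Lambda2^{-j/4}$ for $j\geq J$. We sum over $j\geq J$, identify the limit by Step 1, and use $\Lambda\leq2^{dn}\leq2^{J/8}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemTaylor}]
Let $y\in\R^d$ and $s\geq h$, and let $\zeta\in\mathbb C^d$ satisfy $|\zeta|\leq(|y|+h)/10$. Then
\begin{align*}
\big|(y+\zeta)\cdot(y+\zeta)-|y|^2\big|\leq2|y||\zeta|+|\zeta|^2\leq\tfrac12(|y|^2+s^2).
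\end{align*}
Hence $\Gamma_s(y+\zeta)$, and with it $\KK(y+\zeta)$, is holomorphic in this ball and bounded by $C(|y|+h)^{-d}$. The case $\zeta=0$ gives the first claim.

Now take $y=x_Q-x_{Q'}$ and $\zeta=\ell(Q)\xi-\ell(Q')\xi'$ with $|\xi_i|,|\xi'_i|\leq2$. Since $\kappa\geq40d$, this $\zeta$ lies in the ball. By Cauchy's estimate, the coefficient of $\xi^\alpha(\xi')^{\alpha'}$ is at most $C2^{-|\alpha|-|\alpha'|}(|y|+h)^{-d}$. Moreover $|x-x'|+h\leq2(|y|+h)$ on $Q\times Q'$. Summation gives \eqref{Taylor}.

Finally, the Taylor coefficients of $\Gamma_s$ at $y$ are rational multiples of $c_d(|y|^2+s^2)^{-d/2}$. The rational factors come from the binomial series, by arithmetic with truncated polynomials in $2d$ variables. This takes polynomial time.
\end{proof}

\section{Proof of Lemma \ref{LemCut}: Cutting where few points lie}

\begin{proof}[Proof of Lemma \ref{LemCut}]
Use coordinates in which the frame is $[0,L)^d$.

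\step{1} The subdivision.\\
For each direction $i$, consider the two windows
\begin{align*}
\{L/4\leq x_i<3L/8\}\qquad\text{and}\qquad\{5L/8\leq x_i<3L/4\}.
\end{align*}
Each window is a union of $r/(32\kappa)$ slabs of width $4\kappa L/r$. By (P1) and (P2), a cube of $P$ is either contained in a given slab or disjoint from it. In each window, select a slab of least total multiplicity. This multiplicity is at most $32\kappa n/r$, so the $2d$ selected slabs together carry at most $n_*$.

Subdivide the cubes in the selected slabs into cubes of side $s_0:=L/(r\nu)$. Subdivide the remaining cubes of side $L/r$ into cubes of side $L/(2r)$. Leave all other cubes unchanged.

\step{2} The groups.\\
Let $P'$ be a refinement, and let $\{t\leq x_i<t+4\kappa L/r\}$ be a selected slab. The layer
\begin{align*}
\{t+\kappa L/r\leq x_i<t+(\kappa+1)L/r\}
\end{align*}
has distance at least $\kappa L/r$ from the complement of the slab. It consists of $\nu/\kappa\geq n+1$ sheets of width $\kappa s_0$. The refinement has at most $n$ cubes, and each of them meets at most one sheet. So one sheet is empty; take the first such sheet. The $2d$ empty sheets divide the frame into $3^d$ boxes. The groups are the nonempty families of cubes in these boxes, with their multiplicities and the corresponding restrictions of $\eta'$.

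Two cubes in different groups lie on opposite sides of some empty sheet. If both belong to the slab of that sheet, they have side $s_0$ and distance at least $\kappa s_0$. Otherwise their distance is at least $\kappa L/r$, while their sides are at most $L/r$. This proves \eqref{Separation}.

\step{3} The groups are profiles of level $L/2$.\\
In each direction, a box lies in $[0,L/2)$, in $[L/4,3L/4)$, or in $[L/2,L)$. This provides a frame satisfying (P1). All sides lie in $[s_0,L/(2r)]$, which gives (P2). For (P3), note that $P$ had no cubes of side $s_0$, by (P2). So the cubes of side $s_0$ all come from the selected slabs and carry at most $n_*$. The cubes of any side in $(s_0,L/(2r))$ are inherited from $P$, and (P3) for $P$ applies to them.
\end{proof}

\section{Proof of Proposition \ref{PropRecursion}: The recursion for the moments}

\begin{proof}[Proof of Proposition \ref{PropRecursion}]
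\step{1} Refinement.\\
Give every subcube its own formal variable. The coefficient of $z^m$ in \eqref{DefWV} is the sum of the coefficients of $z^{m'}$, over all ways $m'$ of distributing $m$. When extracting $z^{m'}$, we may set the variables of the discarded subcubes to zero. Conditioning on the added letters, we obtain
\begin{align}
W(P,S)&=\sum_{P'}\pi(P')\,[z^{m'}]\,\E_{\eta'}\prod_{(\sigma,\sigma')\in S}\langle\psi_\sigma,T^{P'}\psi_{\sigma'}\rangle,\label{RefW}\\
V(P,S)&=\sum_{P'}\pi(P')\,[z^{m'}]\prod_{(\sigma,\sigma')\in S}\langle1_{Q(\sigma)},\hat T^{P'}1_{Q(\sigma')}\rangle.\label{RefV}
\end{align}
The second identity holds because the weights $\pi$ sum to one for each $m'$.

Let $Q'\subset Q$ and $\vartheta=\ell(Q')/\ell(Q)$. Each normalized coordinate of $Q$ has the form $\vartheta\xi+\beta$, where $\xi$ is the corresponding normalized coordinate of $Q'$ and $|\beta|\leq(1-\vartheta)/2$. Since $\vartheta+|\beta|\leq1$, the binomial formula gives
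\begin{align}\label{CBound}
\sum_{\rho:\,Q(\rho)=Q'}|\mathsf c_{\sigma\rho}|\leq
\begin{cases}1&\text{if }Q'\subset Q(\sigma),\\0&\text{otherwise.}\end{cases}
\end{align}

\step{2} The majorant.\\
Grouping the factors of a path between consecutive occurrences of the ``out'' kernel, we get the identities of formal power series
\begin{align}\label{Dyson}
T^{P'}=\sum_{l\geq0}T^\ins(\KK^\out T^\ins)^l,\qquad\hat T^{P'}=\sum_{l\geq0}\hat T^\ins(\Theta^\out\hat T^\ins)^l.
\end{align}
The number $|\Phi_{P'}(S,S')|$ is at most the corresponding coefficient of \eqref{DefPhi} with $\mathsf c$ and $\mathsf k$ replaced by their entrywise absolute values. Hence $\sum_{S'}|\Phi_{P'}(S,S')|V^\ins(P',S')$ is at most the coefficient of $z^{m'}$ in
\begin{align*}
\prod_{(\sigma,\sigma')\in S}\ \sum_{l\geq0}\big(|\mathsf c|\,\hat{\mathsf t}\,(|\mathsf k|\hat{\mathsf t})^l\,|\mathsf c|^T\big)_{\sigma\sigma'},\qquad\text{where }\hat{\mathsf t}_{\rho\rho'}:=\langle1_{Q(\rho)},\hat T^\ins1_{Q(\rho')}\rangle.
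\end{align*}
The entries of $\hat{\mathsf t}$ have nonnegative coefficients and depend on the labels only through their cubes. We may therefore sum over the multi-indices and components, using \eqref{CBound} and \eqref{Taylor}. This shows that the factor belonging to $(\sigma,\sigma')$ is bounded, coefficient by coefficient, by
\begin{align*}
\sum_{l\geq0}\big\langle1_{Q(\sigma)},\hat T^\ins(\Theta^\out\hat T^\ins)^l\,1_{Q(\sigma')}\big\rangle=\big\langle1_{Q(\sigma)},\hat T^{P'}1_{Q(\sigma')}\big\rangle.
\end{align*}
Together with \eqref{RefV}, this proves \eqref{RecV}.

\step{3} The identity.\\
Insert the expansion \eqref{Taylor} of $\KK^\out$ into \eqref{Dyson}. We find
\begin{align*}
\langle\psi_\sigma,T^{P'}\psi_{\sigma'}\rangle=\sum_{l\geq0}\big(\mathsf c\,\mathsf t\,(\mathsf k\mathsf t)^l\,\mathsf c^T\big)_{\sigma\sigma'}\qquad\text{with }\mathsf t_{\rho\rho'}=\langle\psi_\rho,T^\ins\psi_{\rho'}\rangle.
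\end{align*}
These $\mathsf t_{\rho\rho'}$ are scalar power series, so they commute and \eqref{DefPhi} applies. Now \eqref{RefW} gives \eqref{RecW}. All rearrangements are justified by Step 2, since the coefficients of $\mathsf t$ are dominated by those of $\hat{\mathsf t}$.

\step{4} Factorization.\\
Let $L>h$. Then $T^\ins=\bigoplus_iT^{P_i}$ and $\hat T^\ins=\bigoplus_i\hat T^{P_i}$, and different summands involve different formal variables. This gives the statement on links joining two groups, and the formula for $V^\ins$.

Suppose that $Y(Q)$ and $Y(Q')$ intersect for cubes in different groups. Then $\dist(Q,Q')\leq2R+1\leq\kappa$, so both cubes are small by \eqref{Separation}. Consequently, a letter used by two groups is frozen in both of them. Under $\E_{\eta'}$, the operators $T^{P_i}$ are therefore independent, and each has the law that it has in the configuration $P_i$. This proves \eqref{Factor}.
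\end{proof}

\section{Proof of Lemma \ref{LemCount}: Counting the states}

\begin{proof}[Proof of Lemma \ref{LemCount}]
\step{1} The key determines the values.\\
Two profiles with the same key differ by a translation in $L\Z^d$, and the kernels are translation invariant. A dyadic cube that meets $U_i$ is either contained in $U_i$, or it is the unique dyadic cube of its size that contains $U_i$. So the translation also matches the functions $1_{U_i}$ on the cubes.

If $L\geq1$, the translation is by an integer vector and matches the frozen letters. It then matches the laws of $b$ on the cubes. If $L<1$, all cubes are small, and $b$ is a constant on each of them which the key determines. In both cases $W$ and $V$ agree.

\step{2} Keys and refinements.\\
Consider a profile of level $L$, or one of its refinements. Call a cube \emph{fine} if its side is below $L/(2r)$. There are at most $Cr^d$ cubes that are not fine. By (P2), (P3), and the proof of Lemma~\ref{LemCut}, the fine cubes have total multiplicity at most
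\begin{align}\label{FineCount}
n_*\log_2\nu\leq C(n/r)\log n.
\end{align}
Each cube is one of at most $n^C$ dyadic cubes in the frame. It has one of $n$ multiplicities, and it carries a bounded number of letters and bits. So the numbers of keys and of refinements are at most
\begin{align*}
\exp\Big(C\Big(r^d+\frac nr\log n\Big)\log n\Big)\leq\mathcal N.
\end{align*}
The same description lists the refinements.

\step{3} Admissible multisets.\\
There are at most $n^C$ links of degree at most $N$. We split an admissible $S$ into three parts.
\begin{itemize}
\item Links with a label on a fine cube. By (A1) and \eqref{FineCount}, there are at most $C(n/r)\log n$ of these.
\item Other links of degree larger than $r$. By (A2), there are at most $N/r\leq C(n/r)\log n$ of these.
\item The remaining links. They have two cubes that are not fine and two multi-indices of order at most $r$. So they belong to a set of at most $Cr^{4d}$ links, and by (A1) each of them occurs at most $n$ times.
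\end{itemize}
The number of admissible multisets is thus at most
\begin{align*}
\exp\Big(C\Big(\frac nr\log n+r^{4d}\Big)\log n\Big)\leq\mathcal N,
\end{align*}
by the choice of $r$. Removing a link preserves admissibility, so the admissible multisets can be listed by adding one link at a time.
\end{proof}

\section{Proof of Proposition \ref{PropCore}: The algorithm, its error, and its cost}\label{SecAlg}

\begin{proof}[Proof of Proposition \ref{PropCore}]
We assume exact arithmetic until Step 5.

\step{1} The algorithm.\\
For a profile $P$ and all admissible $S$, we compute
\begin{align}\label{Algorithm}
\tilde W(P,S):=\sum_{P'}\pi(P')\sum_{S'\text{ admissible}}\Phi_{P'}(S,S')\,\tilde W^\ins(P',S').
\end{align}
If $L>h$, then $\tilde W^\ins(P',S')$ is zero when a link joins two groups, and is $\prod_i\tilde W(P_i,S_i)$ otherwise. Each $S_i$ is admissible for $P_i$, so these values are available by recursion.

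If $L=h$, we take $\tilde W^\ins:=W^\ins$, which is explicit. Indeed, in this case $T^\ins=\chi\bb$, and $\bb$ is a known constant on each cube. So $W^\ins(P,S')$ vanishes unless every link of $S'$ stays in one cube and each $Q$ has exactly $m_Q$ links. It then equals the product of the rational numbers $\int\psi_\rho\cdot\bb\psi_{\rho'}$ over the links.

The table $\tilde W(P,\cdot)$ is stored under the level and key of $P$, and it is reused whenever these occur again.

\step{2} The error.\\
We claim that
\begin{align}\label{Error}
|\tilde W(P,S)-W(P,S)|\leq\big((1+2^{-N})^{|m|}-1\big)V(P,S).
\end{align}
By Lemma~\ref{LemCount}, this bound remains valid when a table is reused. We argue by induction on the level and compare \eqref{Algorithm} with \eqref{RecW} term by term.

If $S'$ is not admissible, then $|W^\ins|\leq2^{-N}V^\ins$, and $2^{-N}\leq(1+2^{-N})^{|m|}-1$. If $S'$ is admissible and $L=h$, there is no error. If $S'$ is admissible and $L>h$, let $m^i$ be the multiplicities of $P_i$. The induction hypothesis, \eqref{Factor}, and $|W|\leq V$ give
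\begin{align*}
|\tilde W^\ins-W^\ins|\leq\Big(\prod_i(1+2^{-N})^{|m^i|}-1\Big)V^\ins=\big((1+2^{-N})^{|m|}-1\big)V^\ins.
\end{align*}
Summing over $P'$ and $S'$ by means of \eqref{RecV} proves \eqref{Error}.

\step{3} The top level.\\
Partition $B$ into $r^d$ cubes of side $L_0/r>1$. Expand $1_B\mathbf f$ and $1_B\mathbf g_i$ in the fields $\psi_\sigma$ on these cubes. The labels that occur have bounded degree, and the absolute values of the coefficients sum to at most $L_0^C$.

Each choice $m$ of multiplicities with $|m|=k\geq1$ defines a profile $P_m$ of level $L_0$, with no frozen letters. Setting all $z_Q$ equal to $z$, we see that \eqref{Target} is an explicit linear combination of the numbers $W(P_m,S)$, where $S$ has $p$ links. Terms that violate (A1) or involve a discarded cube vanish, and the other $S$ are admissible. Since $\int_{|x|\leq dL_0}\Theta\leq CJ$, we have for each $S$
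\begin{align*}
\sum_{|m|=k}V(P_m,S)\leq2^n|B|^p(CJ)^n.
\end{align*}
By \eqref{Error}, replacing $W$ by $\tilde W$ causes an error of at most
\begin{align*}
2n\,2^{-N}L_0^C(CJ)^n\leq2^{-N}\exp(Cn\log n),
\end{align*}
with $C$ independent of $C_2$. This is at most $2^{-n-1}$ if $C_2$ is large enough.

\step{4} The number of arithmetic operations.\\
Fix $P$, $S$, and $P'$. The monomials in $\mathsf t$ that belong to inadmissible multisets span an ideal. By Lemma~\ref{LemCount}, the quotient of the polynomial ring by this ideal has dimension at most $\mathcal N$. A product in the quotient therefore costs $\mathcal N^C$ operations.

In the quotient only labels of degree at most $N$ matter, so the matrices in \eqref{DefPhi} have size at most $n^C$. Only the terms $l<n$ survive, and $S$ has at most $n$ links. Hence $n^C$ operations in the quotient give $\Phi_{P'}(S,S')$ for all admissible $S'$ at once.

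There are $3J+1$ levels, at most $\mathcal N$ keys per level, and at most $\mathcal N$ choices for each of $S$ and $P'$. There are at most $(n+1)^{r^d}\leq\mathcal N$ profiles $P_m$. The total number of operations, including all bookkeeping, is thus at most $\mathcal N^C$.

\step{5} Rounding.\\
The inputs of the computation are $\mathsf c$, $\mathsf k$, $\pi$, the integrals at level $h$, and the coefficients from Step 3. They are bounded by $\exp(n^C)$, and they can be computed to any polynomial number of digits in polynomial time.

All intermediate quantities are bounded by $\exp(n^C)$ as well. For the ring elements in Step 4 this holds because their coefficients are sums of at most $\exp(n^C)$ products of $O(n)$ inputs. For the tables it follows from $|\tilde W|\leq2V\leq C^n|B|^n(CJ)^n$.

As long as the errors are below one, each ring operation and each application of \eqref{Algorithm} thus amplifies them by at most $\exp(n^C)$. Every chain of dependencies contains at most $n^C$ such steps. So fixed-point arithmetic with $n^{C'}$ digits, for a suitable $C'$, keeps the total rounding error below $2^{-n-1}$. This multiplies the cost by a polynomial in $n$. Since $\mathcal N^C$ has the same form as $\mathcal N$, the proof is complete.
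\end{proof}

We finish with the extension to a checkerboard whose scalar conductivities are uniformly distributed in $[\lambda,1]$. Sections~\ref{SecBasic}, \ref{SecRed}, and \ref{SecKernel} do not use that the alphabet is finite. The numbers \eqref{Target} depend only on the first $n$ moments of the conductivity. They are therefore unchanged if the uniform law is replaced by the Gauss--Legendre rule with $n$ nodes. Rounding its nodes and weights to $n^2$ digits changes them by at most $2^{-n^2}\exp(Cn\log n)$. We are left with an alphabet of $n$ letters. Step 2 of the proof of Lemma~\ref{LemCount} already allows $n^C$ possibilities per cube, so the cost is unchanged.

\end{document}
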